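\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem 1}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\langle h\rangle}
\newcommand{\X}{\mathcal{X}}

\begin{document}
\title{On the $(1,1)$ decompositions of twisted torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K(p,q;s,r)$ be the $(p,q)$ torus knot with $r$ full twists on $s$ adjacent strands. For $1<s<p<q$ and $|r|\ge 2$, we prove that it is a $(1,1)$ knot if and only if $q\equiv\pm1 \pmod p$ or $s=p-1$. The case $s=2$ proves a conjecture made by Morimoto, Sakuma, and Yokota in 1991. The obstruction comes from the fundamental group of a single Dehn surgery on the knot.
\end{abstract}
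\maketitle

\section{Introduction}

A knot is a \emph{$(1,1)$ knot} if a genus one Heegaard surface cuts it into two trivial arcs. Equivalently, it has a doubly-pointed Heegaard diagram of genus one, from which its knot Floer complex can be read off \cite{GMM, OS}. Every $(1,1)$ knot has tunnel number at most one. It is usually hard to show that a given tunnel number one knot is not $(1,1)$, since one must account for all of its tunnels, known or not. See \cite{GH} for this problem in general.

The standard test case is the family of \emph{twisted torus knots} $K(p,q;s,r)$, obtained by inserting $r$ full twists on $s$ adjacent strands of the $(p,q)$ torus knot. These have tunnel number at most one when $s=2$ or $3$ \cite{MSY, JHLee}. Morimoto, Sakuma, and Yokota \cite{MSY} used quantum invariants to show that the knots $K(7,17;2,5n-2)$ are not $(1,1)$. They also made the following conjecture, which is recorded in \cite[Conjecture 2.1]{Vaf}.

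\begin{conj}[Morimoto--Sakuma--Yokota, 1991]
If $|r|\ge2$, $p\not\equiv\pm1\pmod q$, and $q\not\equiv\pm1\pmod p$, then $K(p,q;2,r)$ is not a $(1,1)$ knot.
\end{conj}

Moriah and Sedgwick \cite{MS} proved that $K(7,17;2,5n-2)$ has a unique tunnel for large $n$. Bowman, Taylor, and Zupan \cite{BTZ} found twisted torus knots of arbitrarily large genus one bridge number. In the positive direction, Vafaee \cite{Vaf} showed that $K(p,kp\pm1;s,r)$ is always $(1,1)$, and used this to classify the L-space knots in that family for $r>0$. He also suggested that a version of the conjecture should hold for any number of twisted strands.

The purpose of this paper is to prove the conjecture, together with such a version for all $s<\min(p,q)$. In this range $K(p,q;s,r)=K(q,p;s,r)$, so we may take $p<q$. Our main result is the following.

\begin{mainthm}
Let $p$ and $q$ be coprime, $1<s<p<q$, and $|r|\ge2$. Then $K(p,q;s,r)$ is a $(1,1)$ knot if and only if $q\equiv\pm1\pmod p$ or $s=p-1$.
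\end{mainthm}

We do not classify the tunnels of the knot. We pass instead to its $(pq+rs^2)$-surgery $M$, which is toroidal or Seifert fibered. This surgery, and the twice-punctured cabling annulus behind it, appear in earlier work on twisted torus knots \cite{BTZ, Dean, DMM, SLee}. The genus two splittings of such manifolds were described by Kobayashi \cite{Kob} and by Boileau, Collins, and Zieschang \cite{BCZ}. A $(1,1)$ decomposition gives a splitting of $M$ in which the meridian of the knot is primitive on \emph{both} sides. We rule this out by letting $\pi_1(M)$ act on a CAT(0) complex and comparing the axis of the meridian with the axes of primitive words. The way we shorten these words is modeled on the Gilman--Maskit algorithm for two-generator Fuchsian groups \cite{GM}.

Section~\ref{sec:2} describes $M$, the complex, and the splittings. Section~\ref{sec:3} proves Theorem~1 and its corollaries. Section~\ref{sec:4} discusses the parameters that the theorem does not cover.

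\section{Background and preliminary lemmas}\label{sec:2}

We first turn the $(1,1)$ condition into a statement about primitive words, and then collect what is needed to test it. Throughout this section $K=K(p,q;s,r)$, $R=|r|$, and
\begin{equation}\label{hyp}
2\le s\le p-2,\qquad p<q,\qquad q\not\equiv\pm1 \pmod p,\qquad R\ge2 .
\end{equation}
It follows that $p\ge5$, $q\ge p+2$, $q-s\ge4$, and $p\not\equiv\pm1\pmod q$.

\subsection{Primitive meridians and primitive words}

\begin{lemma}\label{lem:prim}
An integral surgery on a $(1,1)$ knot has a genus two Heegaard splitting in which each handlebody contains a primitive loop freely homotopic to the meridian of the knot.
\end{lemma}

\begin{proof}
The bridge torus cuts the knot exterior into two genus two handlebodies, and the meridian is primitive in both. Add the surgery solid torus to one of them. It is attached along a longitudinal annulus, so this only thickens that handlebody.
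\end{proof}

Let $W$ be a primitive element of a free group with basis $(g,g')$, and suppose $W$ is not conjugate to $g^{\pm1}$. By \cite{CMZ}, one of $W^{\pm1}$ is conjugate to a product $\prod_{j=1}^n g^{k_j}g'$ with all $k_j\in\{k,k+1\}$ for some $k\in\Z$. We call this the \emph{expansion of $W$ about $g$}, and we call the $g^{k_j}g'$ its \emph{factors}. Up to conjugation, the factors may equally be written $g'g^{k_j}$. If $W$ is not conjugate to $g'^{\pm1}$ either, then \cite{CMZ} also shows that at least one of the expansions about $g$ and about $g'$ has no zero exponent.

\begin{lemma}\label{lem:step}
Let $g''$ be one of the $n$ factors. Then $(g,g'')$ is a basis. Either $W$ is conjugate to $g''^{\pm1}$, or its expansion about $g''$ in this basis has no zero exponent and has fewer than $n$ factors.
\end{lemma}

\begin{proof}
Every factor equals $g''$ or $g^{\pm1}g''$, with a fixed sign. If the second kind does not occur, then $n=1$, since $W$ is not a proper power. Otherwise the new expansion has one factor for each factor of the second kind, and its exponents are nonzero.
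\end{proof}

\subsection{The surgered manifold}

Write $S^3=V_+\cup_TV_-$. Let $K_0\subset T$ be the torus knot, meeting the meridians of $V_+$ and $V_-$ in $p$ and $q$ points respectively. Choose an arc $\delta\subset T$ that runs along a meridian of $V_+$ and crosses $K_0$ exactly $s$ times. Since $s<p$, each of $V_\pm$ has such a meridian disjoint from $\delta$. Push the interior of $\delta$ into $V_+$ and into $V_-$, and let $C$ be the union of the two arcs. Then $K$ is obtained from $K_0$ by $-1/r$ surgery on $C$. Hence $M=S^3_{pq+rs^2}(K)$ is the $(pq,-1/r)$ surgery on $K_0\cup C$.

The $pq$-surgery on $K_0$ is $L_+\#L_-$, where $L_\pm$ is the lens space obtained by filling $V_\pm$ along $K_0$. The reducing sphere is the annulus $T-N(K_0)$ capped off by two disks, and it meets $C$ in two points. Therefore $C=C_+\#C_-$. The knot $C_\pm\subset L_\pm$ has the genus one diagram formed by $K_0$, the meridian of $V_\pm$, and the base points $\partial\delta$. It is thus a \emph{simple knot} \cite{Hed}, and
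\begin{equation}\label{simple}
\operatorname{rk}\widehat{HFK}(L_\pm,C_\pm)=|H_1(L_\pm)| .
\end{equation}

Let $E_\pm$ be the exterior of $C_\pm$, let $G_\pm=\pi_1(E_\pm)$, and let $h$ be the common meridian. We base loops near an endpoint of $\delta$. A loop $\gamma$ in $T-\partial\delta$ has small push-offs $\gamma_\pm\in G_\pm$. Let $m$ be a loop that crosses $K_0$ once, in the same direction as $\delta$. Let $\ell$ follow $\delta$ and return along an arc of $T-K_0$. Put
\[
x=\ell_+,\qquad y=\ell_-^{-1},\qquad z=xy,\qquad \mu=m_+m_-^{-1}.
\]
Then $x$ and $y$ are longitudes of $C_+$ and $C_-$, $z$ is the Seifert longitude of $C\subset S^3$, and $\mu$ is a meridian of $K$. With $h$ suitably oriented,
\[
\Pi:=\pi_1(M)=\langle\, G_+*_{\h}G_-\mid z^R=h\,\rangle .
\]
We write $P_+=\langle x,h\rangle$ and $P_-=\langle y,h\rangle$ for the peripheral subgroups.

Intersection with $K_0$ identifies $H_1(L_+)$ with $\Z/p$ and $H_1(L_-)$ with $\Z/q$. Denote the class of $g\in G_\pm$ by $[g]$. Then $[m_\pm]=1$, $[x]=s$, and $[y]=-s$. The Heegaard torus of a lens space is unique \cite{Bon}. So, up to sign, the cores of any genus one splitting have classes $1$ and $q$ in $L_+$, and $1$ and $p$ in $L_-$.

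Let $\theta\colon G_+*_{\h}G_-\to\mathbb{Q}$ be the linking number with $C$ in $L_+\#L_-$, so that $\theta(h)=1$. It maps $G_+$ into $\frac1p\Z$ and $G_-$ into $\frac1q\Z$. For $g\in G_\pm$, the value $\theta(g)$ modulo $\Z$ depends only on $[g]$. The surgery on $K_0$ gives $pq\,\mu=\pm s\,h$ in homology, and $z$ is homologous to $s\mu$. Thus
\begin{equation}\label{theta}
\eta:=\theta(m_+)-\theta(m_-)=\pm\frac{s}{pq},\qquad \theta(x)+\theta(y)=s\eta .
\end{equation}
Multiplying the first equation by $pq$ shows that
\begin{equation}\label{cong}
s\equiv\pm q \pmod p\quad\Longrightarrow\quad p\,\theta(m_+)\equiv\pm1 \text{ and } p\,\theta(x)\equiv\pm s \pmod p .
\end{equation}

\begin{lemma}\label{lem:pieces}
The manifolds $E_\pm$ are irreducible, and $G_\pm=\langle m_\pm,h\rangle$. Moreover:
\begin{enumerate}
\item[(a)] $E_+$ is a solid torus if and only if $s\equiv\pm q\pmod p$, and $E_-$ is a solid torus if and only if $s=q-p$.
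\item[(b)] If $E_\pm$ is not a solid torus, then its JSJ piece containing $\partial E_\pm$ has no Seifert fibration with fiber $h$.
\item[(c)] Suppose $E_+$ is Seifert fibered over the disk with two exceptional fibers $f$ and $e$, of orders $n$ and $n'$. Then $f$ and $e$ are the cores of a genus one splitting of $L_+$, and
\[
|\theta(f)|=n'/p,\qquad |\theta(e)|=n/p,\qquad n+n'\le p .
\]
The same holds for $E_-$, with $q$ in place of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The knot $C_\pm$ is not null-homologous, so it does not lie in a ball and $E_\pm$ is irreducible. The complement of the trivial arc in the filling solid torus has free group on $m_\pm$ and $h$, and this group surjects onto $G_\pm$.

(a) The exterior is a solid torus exactly when the knot is the core of a Heegaard solid torus. These cores are simple knots, and a simple knot is determined by its homology class \cite{Hed}. Now use \eqref{hyp}.

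(b) Suppose it has such a fibration. Filling along $h$ expresses $L_\pm$ as a connected sum. There is no $S^1\times S^2$ summand, so the base is planar. There is then one summand for each exceptional fiber and one for each remaining boundary torus, and at least two in all. Since $L_\pm$ is prime, one of these tori cuts off the exterior of a nontrivial knot in $S^3$ with meridian $h$. That knot is a connected summand of $C_\pm$. Its knot Floer homology has rank at least three \cite{OSgenus}, so the K\"unneth formula \cite{OS} contradicts \eqref{simple}.

(c) The filling $L_+$ is a lens space, so $h$ meets the regular fiber $\varphi$ once. Hence $C_+$ is a regular fiber of $L_+$, and $f,e$ are the cores of a genus one splitting. Their linking number is $\pm1/p$, which gives the values of $\theta$.

Orient the fibers so that $\varphi=f^n=e^{n'}$ and $\theta(\varphi)>0$. Up to a unit, the graded Euler characteristic of $\widehat{HFK}(L_+,C_+)$ is $1-h$ times the Turaev torsion of $E_+$ \cite{FJR}. This product is
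\[
\frac{(1-h)(1-\varphi)}{(1-f)(1-e)}=(1-h)\sum_{\gamma\in\Gamma}\gamma ,
\]
where $\Gamma\subset H_1(E_+)$ is the monoid generated by $f$ and $e$. The constant term is $1$, and by \eqref{simple} all nonzero coefficients have the same sign. Hence $h\in\Gamma$, say $h=f^ae^b$ in homology with $a,b\ge0$. Since $h$ meets the fiber once, $a$ is prime to $n$ and $b$ is prime to $n'$. So $a,b\ge1$, and applying $\theta$ gives $p=an'+bn\ge n+n'$.
\end{proof}

The exterior of $C_+\#C_-$ is the union of $E_+$, $E_-$, and a composing space with fiber $h$. Therefore $M=E_+\cup A\cup E_-$, where $A$ is Seifert fibered over the annulus, with regular fiber $h$ and one exceptional fiber $z$ of order $R$. Let $M_0$ be the union of $A$ with those $E_\pm$ that are solid tori. By Lemma~\ref{lem:pieces}(a) there are three cases:
\begin{enumerate}
\item[(I)] $s\not\equiv\pm q\pmod p$. Then $M_0=A$.
\item[(II)] $s\equiv\pm q\pmod p$ and $s\ne q-p$. Then $M_0=E_+\cup A$ fibers over $D^2(p,R)$.
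\item[(III)] $s=q-p$. Then $M_0=M$ fibers over $S^2(p,q,R)$.
\end{enumerate}
In the first two cases $M$ is irreducible and toroidal, and $M_0$ is one of its JSJ pieces by Lemma~\ref{lem:pieces}(b). All the JSJ tori separate, because $E_\pm$ lie in lens spaces. In every case
\begin{equation}\label{amalgam}
\Pi=G_+*_{P_+}\Pi_0*_{P_-}G_-,\qquad \Pi_0=\pi_1(M_0)=\langle x,y,h\rangle ,
\end{equation}
with $G_\pm=P_\pm$ exactly when $E_\pm$ is a solid torus.

\subsection{A polygonal complex and the axis of the meridian}

The quotient $\Pi_0/\h$ is the hyperbolic triangle group in which $x$ has order $p$ or $\infty$, $y$ has order $q$ or $\infty$, and $z$ has order $R$. It preserves a tiling of the hyperbolic plane by $2R$-gons, to which we add the ideal vertices. Replace each tile by a regular Euclidean $2R$-gon with unit sides. Its angles are
\[
\alpha=\pi-\pi/R\ \ge\ \pi/2 .
\]
At least five tiles meet at each vertex, so the result is CAT(0) by the link condition \cite[Chapter II.5]{BH}. Glue copies of this complex at their vertices, in the pattern of the Bass--Serre tree of \eqref{amalgam}. We obtain a complete CAT(0) complex $\X$ with an action of $\Pi$.

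There is an edge $\sigma=[v_-,v_+]$ with stabilizer $\h$ such that $v_\pm$ has stabilizer $G_\pm$. The edges $y^{-1}\sigma,\sigma,x\sigma$ are consecutive sides of a face $F$, and $z$ rotates $F$ by two steps. Angles are measured in links, so they may exceed $\pi$. For $b\in G_-$, the angle between $\sigma$ and $b\sigma$ is the least value of $|d|\alpha$ such that $b\in y^d\h$. It is infinite if $b\notin P_-$.

Call $b\in G_-$ \emph{far} if $b\notin y^d\h$ for all $|d|\le2$. Define far elements of $G_+$ in the same way, using $x$.

\begin{lemma}\label{lem:axis}
The element $m_-$ is far. The element $\mu$ is hyperbolic, with translation length $2$ and a unique axis, and this axis is an edge path.
\end{lemma}

\begin{proof}
In Cases I and II we have $\langle m_-,h\rangle\neq P_-$, so $m_-\notin P_-$. In Case III we have $q\ge2s+2$, so $ds\not\equiv\pm1\pmod q$ for $|d|\le2$. Thus $m_-$ is far. Also $m_+\notin x^d\h$ for $|d|\le1$, since $s\not\equiv\pm1\pmod p$.

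The $\mu$-translates of $\sigma\cup m_+\sigma$ therefore form a path whose angles are alternately at least $2\alpha\ge\pi$ and at least $3\alpha>\pi$. This path is an axis. A second axis would cobound a flat strip with it \cite[II.2.13]{BH}, and then all of its angles would equal $\pi$.
\end{proof}

Put $\mathcal D=\{0,1\}$ if $R\ge3$, and $\mathcal D=\{0,1,2\}$ if $R=2$. All products in the next lemma are nonempty.

\begin{lemma}\label{lem:words}
\begin{enumerate}
\item[(a)] Let $a_j\in G_+-\h$ and $b_j\in G_--\h$. Suppose that all the $a_j$ are far or that all the $b_j$ are far. If $\prod_{j=1}^na_jb_j$ is conjugate to $\mu$, then
\[
n=1,\qquad [a_1]=1,\qquad [b_1]=-1,\qquad \theta(a_1)+\theta(b_1)=\eta .
\]
\end{enumerate}
None of the following is conjugate to $\mu^{\pm1}$:
\begin{enumerate}
\item[(b)] $\prod xb_j$, where $b_j\in G_-$ and $b_j\notin y^d\h$ for all $d\in\mathcal D$; and $\prod a_jy$, where $a_j\in G_+$ and $a_j\notin x^d\h$ for all $d\in\mathcal D$;
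\item[(c)] $\prod z^{i_j}b_j$, where $i_j\not\equiv0\pmod R$ and each $b_j\in G_-$ is far;
\item[(d)] $h^k\prod z^{i_j}y^{-1}$, where $i_j\not\equiv0,1\pmod R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A product $\prod a_jb_j$ preserves the edge path $\dots,\sigma,a_1\sigma,a_1b_1\sigma,\dots$. Where this path makes the angle $\alpha$, we can \emph{cut the corner}: replace the two edges by a diagonal of the face containing them. The diagonal makes the angle $\pi/2R$ with each of these edges.

(a) Cut every corner of angle $\alpha$. The angles at the vertices belonging to the far family are still at least $3\alpha-\pi/R\ge\pi$. The other surviving angles are at least $2\alpha\ge\pi$. So the new path is an axis. By Lemma~\ref{lem:axis}, no corner was cut and $n=1$.

An element conjugating $a_1b_1$ to $\mu$ matches up the oriented axes and preserves the types of vertices. After multiplication by a power of $\mu$ it fixes $\sigma$, so it equals some $h^k$. Then $a_1=h^{-k}m_+h^{k'}$ and $b_1=h^{-k'}m_-^{-1}h^{k}$ for some $k'$, which proves (a).

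(b) By symmetry it suffices to treat $\prod xb_j$. Cut the corner at every $x$. If $b_j\notin P_-$, the angle at the corresponding vertex is infinite. Otherwise, translate that vertex to $v_-$, and use the coordinate on the link in which $y^d\sigma$ is at $d\alpha$. The incoming diagonal lies in $x^{-1}F=yF$, at position $\pi/2R$. If $b_j\in y^d\h$, the outgoing diagonal lies in $b_jF$, at position $d\alpha-\pi/2R$. We have $|d\alpha-\pi/R|\ge\pi$ for every integer $d\notin\mathcal D$. So we obtain an axis that is not an edge path, and Lemma~\ref{lem:axis} applies.

(c) Concatenate translates of the diagonals $[v_-,z^{i_j}v_-]$ of $F$. Since $b_j$ is far, the corners of $F$ and $b_jF$ at $v_-$ are at least $2\alpha$ apart. Again we obtain an axis that is not an edge path.

(d) The faces $\dots,F,z^{i_1}y^{-1}F,\dots$ form an invariant chain in which consecutive faces share an edge. Number the sides of $F$ modulo $2R$, with $\sigma$ as side $0$ and $x\sigma$ as side $1$. The chain enters $F$ through side $0$ and leaves through side $2i_1-1$. Going either way around $F$, at least two sides lie between these. The same holds in every face of the chain.

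In particular, at most two consecutive faces of the chain meet at a vertex. The complement of their corners in that component of the link has length at least $3\alpha>\pi$. So the chain is locally convex, and hence embeds as a closed convex subset of $\X$ \cite[II.4.14]{BH}. If the product were conjugate to $\mu^{\pm1}$, its unique axis would be an edge path running along the chain. Such a path contains two consecutive sides of $F$, so it is not a geodesic.
\end{proof}

\subsection{Genus two splittings of $M$}

We use three known results. The first is contained in the main theorem of \cite{Kob} and its proof; see also \cite{Jang} and \cite[Section 6]{RS}.

\begin{thm}[Kobayashi]\label{thm:kob}
Let $\Sigma$ be a genus two Heegaard surface of a closed, orientable, irreducible three-manifold. Suppose that the JSJ family is nonempty and consists of separating tori. After an isotopy of $\Sigma$, the JSJ pieces are as in one of the following.
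\begin{enumerate}
\item[(K1)] There are two pieces. The first fibers over the disk with two exceptional fibers and meets $\Sigma$ in an essential vertical annulus. The second is the exterior of a $(1,1)$ knot in a manifold of genus at most one, and it meets $\Sigma$ in the twice-punctured torus of a $(1,1)$ decomposition.
\item[(K2)] There are two pieces. The first fibers over the disk or the M\"obius band and meets $\Sigma$ in two essential vertical annuli, which cut it into solid tori. The second is a two-bridge knot exterior and meets $\Sigma$ in the four-punctured bridge sphere.
\item[(K3)] There are three pieces. Two are like the first piece in \textup{(K1)}. The one between them is a two-bridge link exterior and meets $\Sigma$ in the four-punctured bridge sphere.
\end{enumerate}
In each case the fibers of the vertical annuli are glued to meridians.
\end{thm}

Second, let a manifold be Seifert fibered over $S^2$ with three exceptional fibers, whose orders are not of the form $(2,3,a)$ or $(2,4,b)$. Then each of its genus two splittings is vertical \cite{BCZ}. This means that one handlebody is a neighborhood of two exceptional fibers and an arc that projects to an embedded arc in the base.

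Third, for any $(1,1)$ decomposition of a nontrivial, non-core torus knot in $S^3$ or a lens space, the two arcs have bridge disks that meet only in their two common endpoints \cite[Theorem 3]{Mor89}. In other words, the decomposition is a small perturbation of a position of the knot on the bridge torus.

In the next lemma, a \emph{basis} of a handlebody in $M$ means the image in $\Pi$ of a free basis of its fundamental group, up to simultaneous conjugation.

\begin{lemma}\label{lem:bases}
Suppose $M$ has a genus two Heegaard splitting.
\begin{enumerate}
\item[(a)] In Case I, each of $E_\pm$ fibers over the disk with two exceptional fibers. The regular fibers are $\varphi_+=xh^{k_+}$ and $\varphi_-=yh^{k_-}$, with $|k_++k_-|\le1$. Each handlebody has a basis $(g_+,g_-)$ in which $g_\pm\in G_\pm$ represents an exceptional fiber of $E_\pm$. Together the two bases use all four exceptional fibers.
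\item[(b)] In Cases II and III, one of the handlebodies has a basis of one of these forms:
\begin{enumerate}
\item[(i)] $(zg,b)$, where $g,b\in G_-$ and $gb^k\notin P_-$ for all $k$;
\item[(ii)] $(z,y)$;
\item[(iii)] $(z,b)$, where $b\in G_-$ is far.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Call an arc in $M_0$ \emph{straight} if it projects to an embedded arc whose interior misses the cone points. In \eqref{amalgam}, the groups $G_+$ and $G_-$ and the fiber $z$ are joined to one another by straight arcs. In an annulus with one cone point, there is only one embedded arc joining the two boundary circles, up to isotopies that may slide the ends. In a disk with two cone points, the same is true of arcs from a given cone point to the boundary. So in Cases I and II, a change of straight arc only introduces conjugations by elements of $P_\pm$.

(a) There are at least three JSJ pieces, so (K3) holds with $A$ in the middle. A two-bridge link with exterior $A$ is the $(2,\pm2R)$ torus link, and its meridians meet $h$ once. Hence $\varphi_\pm$ have the stated form. Filling $A$ along them gives $S^3$, so $|1+R(k_++k_-)|=1$, and therefore $|k_++k_-|\le1$.

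Each handlebody is the union of a trivial tangle exterior and neighborhoods of one exceptional fiber from each of $E_\pm$. Its group is free on these two fibers, joined through the upper or lower tunnel of the link. A two-bridge sphere is unique up to homeomorphism \cite{Sch}. For a torus link both tunnels are therefore spanning arcs of a vertical annulus between the two components, so they are straight.

(b) In Case III the splitting is vertical, since $p,q\ge5$. Let $u$ generate $G_-\cong\Z$. It is the Heegaard core complementary to $C_-$, so $[u]=\pm1$. Hence $u\in m_-^{\pm1}\h$, and $u$ is far. The three vertical splittings have handlebodies with bases $(z,y)$, $(z,u)$, and $(x,u)$ respectively. The last can be changed to $(z,u)$, since $y$ is a power of $u$.

Now consider Case II. In any basis $(z,b)$ with $b\in G_-$ we have $b\notin P_-$, because a basis generates $\Pi\ne\Pi_0$. Such a basis therefore has form (iii). The piece $M_0$ cannot be the first piece in (K2), since filling $E_-$ along $h$ does not give $S^3$. Three possibilities remain.

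\emph{$M_0$ is the first piece in \textup{(K1)}, or an end piece in \textup{(K3)}.} One handlebody consists of a fibered neighborhood of $z$ and a genus two handlebody in $E_-$. They are glued along an annulus that is primitive in the latter. This gives a basis $(z,b)$ with $b\in G_-$.

\emph{$M_0$ is the second piece in \textup{(K1)}.} Let $\varphi$ be the fiber of $E_-$, and let $N$ be the filling of $M_0$ along $\varphi$. Since $N$ has genus at most one, $\varphi$ meets $h$ once, say $\varphi=yh^k$. So the core of the filling is a torus knot in $N$. The order of $H_1(N)$ is $|R\beta-p|$, where $\beta=p\,\theta(xh^{-k})$. By \eqref{cong}, $\beta$ is prime to $p$ and $|\beta|\ge2$, so $N\ne S^1\times S^2$.

By \cite{Mor89}, each half of $M_0-\Sigma$ has free group on $\varphi$ and an exceptional fiber joined to the boundary by a straight arc. For one half this fiber is $z$. Attaching a solid torus of $E_-$ to that half adjoins a root $b\in G_-$ of $\varphi$, and gives a basis $(z,b)$.

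\emph{$M_0$ is the second piece in \textup{(K2)}.} Then $R=2$ and $M_0$ is the exterior of a $(2,\pm p)$ torus knot. One handlebody is $B\cup U$, where $B\subset M_0$ is a trivial tangle exterior and $U\subset E_-$ is a fibered solid torus meeting $B$ in two annuli. Its group is free on the core $b$ of $U$ and a loop $\tau g$. Here $\tau\in\Pi_0$ runs from one annulus to the other along the tunnel in $B$, and $g\in G_-$ returns through $U$.

The standard meridians $\varphi,\varphi'$ generating $\pi_1(B)$ are conjugate by $\tau$. They are also conjugate by $(\varphi\varphi')^{(p-1)/2}\varphi$, which is the fiber of order two joined to the boundary by a straight arc. The centralizer of $\varphi$ in $\Pi_0$ is $P_-$, so $\tau\in P_-zP_-$.

The solid torus $U$ lies over a quadrilateral with at most one cone point, two of whose sides are essential arcs. In the universal cover of the base orbifold, the quadrilateral lifts to a polygon whose other sides lie on distinct boundary lines. Hence $gb^k\notin P_-$ for all $k$. Conjugating by an element of $P_-$ and renaming $g$ and $b$, we obtain form (i).
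\end{proof}

\section{Proof of the main theorem}\label{sec:3}

We divide Theorem~1 into three parts, following the cases of Section~\ref{sec:2}.

\begin{thm}\label{thm:main}
Let $p,q$ be coprime, $1<s<p<q$, and $|r|\ge2$. Then $K(p,q;s,r)$:
\begin{enumerate}
\item[(a)] is a $(1,1)$ knot if $q\equiv\pm1\pmod p$ or $s=p-1$;
\item[(b)] is not a $(1,1)$ knot if \eqref{hyp} holds and $s\not\equiv\pm q\pmod p$;
\item[(c)] is not a $(1,1)$ knot if \eqref{hyp} holds and $s\equiv\pm q\pmod p$.
\end{enumerate}
\end{thm}

Part (a) is known \cite{BTZ, Vaf}, and we include a short argument for completeness. For (b) and (c) we assume that $K$ is $(1,1)$ and take the splitting of $M$ given by Lemma~\ref{lem:prim}. In each basis from Lemma~\ref{lem:bases}, some primitive word $W$ then represents a conjugate of $\mu$. Since $\mu$ is hyperbolic, $W^{\pm1}$ is never conjugate to a basis element that fixes a point of $\X$.

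\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $q=kp\pm1$. View $K$ as a closed braid in $V_+$ whose strands start at distinct points on one radius of the meridian disk. Full twists on all the strands, or on the innermost $s$, can be performed without changing distances to the core. The remaining factor $(\sigma_1\cdots\sigma_{p-1})^{\pm1}$ of the braid shifts $p-1$ strands by one place and carries the last strand to the other end. After a small perturbation, the distance to the core has just one maximum and one minimum on $K$. A level torus between them gives a $(1,1)$ decomposition.

If $s=p-1$, push a short piece of the untwisted strand into $V_-$, and let the other strands spiral on $T$ beneath it. Then $K$ is the union of an arc in $T$ and a trivial arc in $V_-$.
\end{proof}

\begin{proof}[Proof of (b)]
We are in Case I. By Lemmas~\ref{lem:bases}(a) and~\ref{lem:pieces}(c), we can name and orient the exceptional fibers $f_\pm,e_\pm$ of $E_\pm$ so that
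\[
[f_\pm]=1,\qquad [e_+]=q\in\Z/p,\qquad [e_-]=p\in\Z/q .
\]
By \eqref{hyp}, neither $[e_+]$ nor $[e_-]$ is $\pm1$.

\textbf{Step 1: each word has two syllables.} In the base orbifold group of $E_\pm$, an exceptional fiber maps to a nontrivial torsion element. The image of $P_\pm$ is infinite cyclic, generated by $h$. So an exceptional fiber is far, and none of its nonzero powers lies in $\h$.

In the basis $(g_+,g_-)$, take an expansion of $W$ with no zero exponent. Lemma~\ref{lem:words}(a) shows that $W$ is conjugate to $g_+^ig_-^{i'}$, where one of $i,i'$ is $\pm1$, and $[g_+^i]=1$, $[g_-^{i'}]=-1$. Hence $e_+$ and $e_-$ do not belong to the same basis. The two words are therefore $e_+^if_-^{-1}$ and $f_+e_-^{-j}$, with $I=|i|\ge2$ and $J=|j|\ge2$, and
\[
i\,\theta(e_+)-\theta(f_-)=\eta=\theta(f_+)-j\,\theta(e_-).
\]
Since $[e_+^i]=[f_+]$ and $[e_-^j]=[f_-]$, there is an integer $d$ such that, in additive notation,
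\begin{equation}\label{d}
ie_+=f_++dh \ \text{ in } H_1(E_+),\qquad je_-=f_--dh \ \text{ in } H_1(E_-),
\end{equation}
and $\theta(f_+)-\theta(f_-)=\eta-d$.

\textbf{Step 2: these equations have no solution.} The class of $f_+$ is nonzero in $H_1(E_+)/\langle e_+\rangle$, so $d\ne0$. Lemma~\ref{lem:pieces}(c) gives $|\theta(f_+)|\le1-2/p$ and $|\theta(f_-)|\le1-2/q$. As $|\eta|<1/q$, we conclude that $d=\pm1$.

Write $\varphi_+=f_+^{n_+}$ and $\varphi_-=f_-^{-n_-}$, and put $P=|n_+|\ge2$ and $Q=|n_-|\ge2$. Then $n_+\equiv s\pmod p$ and $n_-\equiv s\pmod q$, while $P<p$ and $Q<q$. So
\[
n_+\in\{s,\,s-p\},\qquad n_-\in\{s,\,s-q\}.
\]
By \eqref{theta} and Lemma~\ref{lem:bases}(a),
\begin{equation}\label{framing}
n_+\theta(f_+)-n_-\theta(f_-)=s\eta+\Delta,\qquad \Delta=k_++k_-\in\{0,\pm1\}.
\end{equation}
Changing the signs of $\theta$, $\eta$, $\Delta$, and $d$ together in the numerical equations, we may assume $d=1$. We have $|\theta(e_+)|=P/p$, $|\theta(e_-)|=Q/q$, and $|\theta(f_\pm)|<1$. So \eqref{d} gives
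\begin{equation}\label{sum}
\theta(f_+)=\frac{IP}{p}-1,\qquad \theta(f_-)=1-\frac{JQ}{q},\qquad \frac{IP}{p}+\frac{JQ}{q}=1\pm\frac{s}{pq}.
\end{equation}

Subtracting $s\bigl(\theta(f_+)-\theta(f_-)\bigr)=s\eta-s$ from \eqref{framing}, we get
\[
(n_+-s)\,\theta(f_+)+(s-n_-)\,\theta(f_-)=s+\Delta .
\]
The first summand is $0$ if $n_+=s$, and is $s-(I-1)P$ otherwise. The second is $0$ if $n_-=s$, and is $s-(J-1)Q$ otherwise. Each summand is at most $s-2$, and their sum is at least $s-1$. So neither is zero, and
\[
P=p-s,\qquad Q=q-s,\qquad s=(I-1)P+(J-1)Q+\Delta .
\]
Clearing denominators in the last equation of \eqref{sum} now gives
\[
(I+J-1)PQ=s(\Delta\pm1)\le2s .
\]
But $P<Q$ implies $s\le(I+J-2)Q$. Since $P\ge2$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of (c)]
We treat the three bases of Lemma~\ref{lem:bases}(b) in turn. We will use the following consequence of $z^2=h$:
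\begin{equation}\label{two}
xy^2=y^{-1}x^{-1}y\,h\quad\text{and}\quad x^2y=xy^{-1}x^{-1}h\qquad\text{when } R=2 .
\end{equation}

\textbf{Basis (i).} Expand $W$ about $b$. Each factor is $x\cdot ygb^k$ with $ygb^k\notin P_-$. This contradicts Lemma~\ref{lem:words}(b).

\textbf{Basis (ii).} All elements now lie in $\Pi_0$, where $h$ is central. Call a pair \emph{standard} if it consists of two of $x,y,z$, up to simultaneous conjugation, inversion of entries, and multiplication of entries by powers of $h$. The pair $(z,y)$ is standard. Among all bases of the free group that map to standard pairs, and all expansions of $W$ in them, choose one with the fewest factors.

Say this expansion is about $g$. Inverting a basis element, or multiplying the other basis element by a power of $g$, does not change the number of factors. So, modulo $h$, we may assume that the factors have the form $x^ky$ with $g=x$, or $xy^k$ with $g=y$, or $z^ky^{-1}$ with $g=z$.

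By Lemma~\ref{lem:words}(b) and (d), some factor $g''$ is, modulo $h$, one of $x^dy$ or $xy^d$ with $d\in\mathcal D$ in the first two cases, and one of $y^{-1}$ or $x$ in the third. In each case $(g,g'')$ is standard, by \eqref{two} when $d=2$. Lemma~\ref{lem:step} gives an expansion with fewer factors, a contradiction.

\textbf{Basis (iii).} Here the powers of $h$ matter. We first shorten $W$, and then keep track of them.

\emph{Step 1: shortening $W$.} We pass through bases $(c,b)$ with $c\in x\h\cup z\h$ and $b\in G_-$ far. We start with $c=z$ and alternate the following two moves, beginning with Move 1.

\emph{Move 1.} Expand $W$ about $b$. By Lemma~\ref{lem:words}(b), some factor $cb^k$ lies in $xy^{d_1}\h$ with $d_1\in\mathcal D$. Replace $c$ by this factor. If $d_1=2$, conjugate the pair by $y$ and invert $c$. By \eqref{two}, this replaces $xy^2h^a$ by $xh^{-a-1}$. If the new $c$ equals $z^{-1}$, replace it by $z$.

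\emph{Move 2.} Expand $W$ about $c$. If some factor $c^ib$ has $c^i\in\h$, replace $b$ by this factor. Otherwise stop.

Both moves keep $b$ far and preserve $[b]$. By Lemma~\ref{lem:step}, the process stops, and no zero exponent occurs after the first move. When it stops, Lemma~\ref{lem:words}(c) shows that $c\in x\h$. Lemma~\ref{lem:words}(a) then shows that there is just one factor $c^ib$, and that $[b]=\pm1$.

Inverting $b$ at the outset if necessary, we may assume $[b]=-1$ throughout. At the end we then have $[c^i]=1$, so
\begin{equation}\label{end}
i\,\theta(c)+\theta(b)=\eta,\qquad |i|\ge2 .
\end{equation}

\emph{Step 2: the effect of the moves.} To a basis $(c,b)$ assign the numbers
\[
l=p\bigl(\eta-\theta(b)\bigr),\qquad
\nu=\begin{cases}p\,\theta(c)&\text{if } c\in x\h,\\ p\,(a+1/R)&\text{if } c=zh^a.\end{cases}
\]
Since $[b]=[m_-^{-1}]$, \eqref{cong} shows that $l\equiv\pm1\pmod p$. Hence either $|l|=1$ or $|l|\ge p-1>s$. If $c\in x\h$, then $\nu\equiv\pm s\pmod p$, so $|\nu|\ge2$. Equation \eqref{end} says that $l=i\nu$ at the end, and therefore
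\begin{equation}\label{goal}
|l|\ge|\nu|+2\quad\text{when the process stops.}
\end{equation}

Move 2 fixes $\nu$. If $c^i\in\h$, then $c^i=h^{i\nu/p}$. So Move 2 changes $l$ to
\begin{equation}\label{move2}
l'=l-i\nu,
\end{equation}
where $|i|\ge p$ if $c\in x\h$, and $|i|\ge R$ if $c\in z\h$.

Move 1 fixes $l$. Suppose $c\in xy^{d_0}\h$ with $d_0\in\{0,1\}$, and put $d=d_1-d_0$. Then $b^k=y^dh^N$ for some $N$. Comparing classes in $\Z/q$ gives $k=ds+jq$ for some $j$. Applying $\theta$ and using \eqref{theta} gives
\[
pN=t+dp\,\theta(x),\qquad\text{where } t=\pm js-kl .
\]
Substituting in the definition of $\nu$, we find that in every case the new value $\nu'$ satisfies
\begin{equation}\label{move1}
|\nu'|=|\nu+t+dp/R| .
\end{equation}

Suppose $k\ne0$ and $|l|>1$. We have $|k|\ge2$, because $b$ is far. If $j=0$, then $d\ne0$ and $|t|\ge2|l|$. If $(d,j)=(2,-1)$, then $|t|\ge2|l|-s$. In all other cases $|k|\ge|j|(q-s)\ge4|j|$, and so $|t|\ge\frac34|k||l|\ge3|l|$. In summary,
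\begin{equation}\label{t}
|t|\ge\begin{cases}3|l|&\text{if } d=0,\\ 2|l|&\text{if } d=\pm1,\\ 2|l|-s&\text{if } d=2.\end{cases}
\end{equation}

\emph{Step 3: an invariant.} The following claim contradicts \eqref{goal}, and so finishes the proof.

\smallskip
\noindent\textbf{Claim.} After every Move 1, one of the following holds:
\begin{enumerate}
\item[(A)] $c=z$;
\item[(B)] $c\in z\h$ and $|\nu|\ge|l|+p/R$;
\item[(C)] $c\in x\h$ and $|\nu|\ge|l|-1$.
\end{enumerate}

The process starts with $c=z$. We check that each of the three conditions leads to one of them after the next Move 1. Below, $c'$ and $\nu'$ denote the values after that move.

Suppose (A) holds. Move 2 does not change $c$, so we may let $l$ denote the value just before Move 1. We have $\nu=p/R$. If $k=0$, nothing changes, so let $k\ne0$.

If $|l|=1$ and $c'\in x\h$, then (C) is trivial. If $|l|=1$ and $c'=zh^a\ne z^{\pm1}$, then $|\nu'|-p/R\ge p/3>1$, so (B) holds. Now let $|l|\ge p-1$, and use \eqref{move1} and \eqref{t}. If $d=0$, then $|\nu'|\ge3|l|-p/R\ge|l|+p/R$, which is (B). If $d=\pm1$, then $c'\in x\h$ and $|\nu'|\ge2|l|-p\ge|l|-1$, which is (C).

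Suppose (B) holds. By \eqref{move2}, Move 2 gives
\[
|l'|\ge2|\nu|-|l|\ge|\nu|+p/R>1 .
\]
If $d=0$, then $|\nu'|\ge3|l'|-|\nu|\ge|l'|+p/R$, which is (B). If $d=\pm1$, then $c'\in x\h$ and $|\nu'|\ge2|l'|-|\nu|-p/R\ge|l'|$, which gives (C).

Suppose (C) holds. By \eqref{move2}, Move 2 gives
\[
|l'|-|\nu|\ge(p-1)|\nu|-|l|\ge2p-3 .
\]
The second inequality is clear if $|l|=1$. Otherwise $|\nu|\ge p-2\ge3$, and the middle term is at least $(p-2)|\nu|-1\ge3p-7\ge2p-3$. Now \eqref{move1} and \eqref{t} give:
\[
\begin{array}{lll}
d=0:& c'\in x\h,& |\nu'|\ge3|l'|-|\nu|\ge|l'|;\\[2pt]
d=1:& c'\in z\h,& |\nu'|\ge|l'|+(2p-3)-p/R\ge|l'|+p/R;\\[2pt]
d=2:& c'\in x\h,& |\nu'|\ge|l'|+(2p-3)-s-p\ge|l'|-1.
\end{array}
\]
The last line uses $s\le p-2$. This proves the claim, and with it part (c).
\end{proof}

The case $s=2$ gives the statement from the introduction.

\begin{cor}
The Morimoto--Sakuma--Yokota conjecture is true.
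\end{cor}

\begin{proof}
We may assume $p<q$. The condition $q\not\equiv\pm1\pmod p$ forces $p\ge5$, so $1<2<p-1$ and Theorem~1 applies.
\end{proof}

The examples in \cite{MSY} were built to show that tunnel number can be superadditive. Morimoto \cite{Mor93} proved that the sum of two tunnel number one knots has tunnel number two if one summand is $(1,1)$, and three otherwise. So we can now decide exactly when this happens.

\begin{cor}
For $i=1,2$, let $K_i=K(p_i,q_i;s_i,r_i)$ be a nontrivial knot with $s_i\in\{2,3\}$, $s_i<p_i<q_i$, and $|r_i|\ge2$. Then $K_1\#K_2$ has tunnel number three if $q_i\not\equiv\pm1\pmod{p_i}$ for both $i$, and tunnel number two otherwise.
\end{cor}

\begin{proof}
Both summands have tunnel number one \cite{MSY, JHLee}. If $s_i=p_i-1$, then $p_i\le4$ and so $q_i\equiv\pm1\pmod{p_i}$. Now combine Theorem~1 with Morimoto's theorem.
\end{proof}

\section{Directions for future research}\label{sec:4}

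Theorem~1 leaves out two ranges of parameters. When $r=\pm1$, the piece $A$ is a product and the complex $\X$ is not available. When $p<s<q$, the description of $M$ still applies, but $C_+$ can be trivial, or a core with $[x]=\pm1$, and $p$ can be less than five. Lemma~\ref{lem:axis} can then fail, and the list of $(1,1)$ knots may be longer.

\medskip
\noindent\textbf{Question}: Which twisted torus knots with $r=\pm1$, or with $p<s<q$, are $(1,1)$ knots?
\medskip

The same surgery also bears on tunnel number. Assume \eqref{hyp} and $s\not\equiv\pm q\pmod p$. By Lemma~\ref{lem:bases}(a), $K$ can have tunnel number one only if both simple knots $C_\pm$ are torus knots and their fibers satisfy $|1+R(k_++k_-)|=1$. We do not know whether this condition is sufficient.

\end{document}
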